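\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assT}{Assumption T}
\newtheorem*{assE}{Assumption E}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HS}{\mathrm{HS}}
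\newcommand{\1}{\mathbf{1}}

\title[Sharp limit theorems for stochastic Volterra processes]{Sharp limit theorems for stochastic Volterra processes, with and without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hilbert space-valued stochastic Volterra equations whose kernels have tails of order $t^{-\lambda}$. For small nonlinearities, Bianchi, Bonaccorsi, Ca\~nadas and Friesen proved convergence to a limit distribution at a rate slower than $t^{-\lambda}$. We obtain the exact rate $t^{-\lambda}$ under a weaker smallness condition, whose constants are optimal. If drift and noise share one kernel, the noise is bounded and uniformly elliptic, and $\lambda>1/2$, we obtain the same rate under a growth condition alone, for arbitrary Lipschitz constants. In both cases we prove a law of large numbers with the optimal rate and a functional central limit theorem in the optimal range. The results cover the untempered fractional equation of every order $\alpha\in(1/2,1)$ with a coercive Lipschitz drift that need not be monotone.
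\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A stochastic Volterra process remembers its past through its kernels, so one expects it to approach equilibrium as fast as the tails of these kernels decay. We prove results of this kind for
\begin{equation}\label{eq:sve}
u(t)=G(t)+\int_0^tE_b(t-s)b(u(s))\dd s+\int_0^tE_\sigma(t-s)\sigma(u(s))\dd W_s
\end{equation}
in a separable Hilbert space $H$, and derive limit theorems for time averages. The guiding example is the fractional equation
\begin{equation}\label{eq:frac}
u(t)=u_0+\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\big(b(u(s))\dd s+\sigma(u(s))\dd W_s\big),\qquad \tfrac12<\alpha<1,
\end{equation}
in $\R^d$. Variation of constants brings it into the form \eqref{eq:sve}, with a kernel of order $t^{-1-\alpha}$ at infinity.

Limit distributions and stationarity have been studied for affine models or affine drifts in \cite{FJ,BFK,GP}, and for more general equations in \cite{BDK,BBF,Huber}. Our starting point is the work of Bianchi, Bonaccorsi, Ca\~nadas and Friesen \cite{BBCF}. They consider Markovian lifts of \eqref{eq:sve} whose semigroup converges at rate $t^{-\lambda}$, and assume that both the Lipschitz and the linear growth constants of $b,\sigma$ are small. Their main theorem \cite[Theorem 3.6]{BBCF} gives convergence in the Wasserstein distance $\W_p$, $p>2$, at rate $t^{-\chi}$ for
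\[
\chi<\tfrac1p\min\{\lambda,\log(1/\varkappa)\},
\]
where $\varkappa<1$ is a contraction constant. The exponent is better for additive noise or vanishing drift, but always smaller than $\lambda$. For $\gamma$-H\"older observables they obtain a law of large numbers with mean-square error $T^{-\min\{1,\gamma\chi\}}$, up to a logarithm, and a central limit theorem when $\gamma\chi>1$ \cite[Corollary 4.3, Theorem 4.5]{BBCF}. As they note, this last condition excludes fractional kernels.

Hamaguchi \cite{H26} has since replaced smallness, in finite dimensions, by uniform ellipticity and a Lyapunov condition, and proved exponential ergodicity. His theorem needs exponentially decaying kernels. It applies to tempered fractional kernels, and he points out that pure power laws are not covered.

\subsection{Methodology and results}

Suppose that the kernel tails and $G(t)-G(\infty)$ are of order $t^{-\lambda}$, and let $L_b,L_\sigma$ be the Lipschitz constants of $b,\sigma$. We prove
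\begin{equation}\label{eq:introrate}
\W_p(\Law(u(t)),\pi)\lesssim(1+t)^{-\lambda}
\end{equation}
in two situations. In Theorem \ref{thm:contr} we take $p\ge2$ and assume only
\begin{equation}\label{eq:kappa}
\kappa_p\coloneqq L_b\|E_b\|_{L^1}+\sqrt{p-1}\,L_\sigma\|E_\sigma\|_{L^2}<1.
\end{equation}
This follows from each of the conditions in \cite[Theorem 3.6]{BBCF}. Corollary \ref{cor:lift} gives the conclusions of that theorem under \eqref{eq:kappa}, with $\chi=\lambda$.

In our main result, Theorem \ref{thm:ell}, the constants $L_b$ and $L_\sigma$ are arbitrary. We assume that $E_b=E_\sigma=E$ is $O(t^{-1-\lambda})$ with $\lambda>1/2$, that $\sigma$ is bounded and uniformly elliptic, and that
\[
\|E\|_{L^1}\limsup_{\|x\|\to\infty}\|b(x)\|/\|x\|<1.
\]
Then \eqref{eq:introrate} holds with $p=1$.

In both situations the law of large numbers holds with mean-square error $T^{-\min\{1,2\gamma\lambda\}}$, up to a logarithmic factor when $\gamma\lambda=1/2$ (Theorem \ref{thm:lln}). A functional central limit theorem holds as soon as $\gamma\lambda>1/2$ (Theorem \ref{thm:clt}). These exponents, this range and the constants in \eqref{eq:kappa} cannot be improved. For \eqref{eq:frac} with Lipschitz coefficients, bounded elliptic noise and $\langle b(x),x\rangle\le C-c|x|^2$, we obtain a unique limit distribution, the optimal rate $t^{-\alpha}$ and the functional central limit theorem, for every $\alpha\in(1/2,1)$ (Corollary \ref{cor:frac}).

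To prove Theorem \ref{thm:ell} we cut time into blocks of length $M$. A perturbation of the forcing in one block can be almost cancelled by a change of measure whose cost does not depend on $M$. If the cancellation fails, the next block is perturbed by an amount of order one, and all later blocks together by $M^{1/2-\lambda}$. For large $M$ this gives a defective renewal inequality, whose solution inherits the tail of the kernel without loss. Since the memory decays only polynomially, the usual Lyapunov function is replaced by a family of exponential weights.

Several ingredients come from earlier work. The interplay of Lipschitz and oscillation bounds, and the control by Girsanov's theorem, are those of the weak Harris theorem \cite{HMS,BKS}, which Hamaguchi \cite{H23,H26} adapted to Volterra equations. The condition $\lambda>1/2$ parallels the square summability of variations for $g$-measures \cite{JO}, where block couplings, Hellinger estimates and renewal equations were used in \cite{JOP,GT}. The limit theorems use a mixingale decomposition in the spirit of \cite{McL} and the invariance principle of \cite{PU}.

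Theorem \ref{thm:ell} does not contain the result of \cite{H26}, which allows two different kernels and yields a spectral gap. We do not know whether Theorem \ref{thm:ell} extends to $\lambda\le1/2$ or to unbounded $\sigma$.

\subsection{Structure of the work}

Section \ref{sec:frame} fixes the framework. Sections \ref{sec:contr} and \ref{sec:ell} treat limit distributions with and without contraction, and Section \ref{sec:limit} proves the limit theorems. Markovian lifts are treated in Section \ref{sec:lift}, and fractional kernels and optimality in Section \ref{sec:ex}. The appendix contains a lemma on convolution tails.

\subsection{Notation}

All Hilbert spaces are separable. We write $L_q(\cdot,\cdot)$ for the Schatten classes, with $L_\infty=L$ the bounded operators, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The symbol $\|\cdot\|_p$ is reserved for the norm of $L^p(\Omega)$; norms in time are written $\|\cdot\|_{L^p}$. We put
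\[
\omega(t)=(1+t)^{-\lambda},
\]
so that $\omega(at)\le a^{-\lambda}\omega(t)$ for $0<a\le1$. The class $\T$ consists of the functions $h\ge0$ on $\R_+$ with $\int_t^\infty h\lesssim\omega(t)$ for $t\ge0$, and of the sequences with the analogous property. Here $\lesssim$ means inequality up to a constant factor.

\section{Framework}\label{sec:frame}

Let $W$ be a cylindrical $(\F_t)$-Wiener process on a Hilbert space $U$, let $H_b,H_\sigma$ be Hilbert spaces, and let $1/q+1/q'=1/2$. The kernels are strongly measurable, and we set $e_b(t)=\|E_b(t)\|_{L(H_b,H)}$ and $e_\sigma(t)=\|E_\sigma(t)\|_{L_q(H_\sigma,H)}$. The norms in \eqref{eq:kappa} are those of $e_b$ and $e_\sigma$. The following is assumed throughout.

\begin{assT}
The maps $b\colon H\to H_b$ and $\sigma\colon H\to L_{q'}(U,H_\sigma)$ are Lipschitz with constants $L_b,L_\sigma$. The forcing $G$ is deterministic and measurable. For some $\lambda>0$, $g\in H$, $R\ge0$ and all $t\ge0$,
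\[
\|e_b\|_{L^1(t,\infty)}+\|e_\sigma\|_{L^2(t,\infty)}\lesssim\omega(t),\qquad \|G(t)-g\|\le R\,\omega(t).
\]
\end{assT}

We estimate stochastic integrals by an inequality that goes back to Zakai \cite{Z}:
\begin{equation}\label{eq:zakai}
\Big\|\int_0^t\Phi_s\dd W_s\Big\|_p^2\le(p-1)\int_0^t\big\|\,\|\Phi_s\|_{\HS}\big\|_p^2\dd s,\qquad p\ge2.
\end{equation}
Indeed, for bounded $\Phi$, It\^o's formula and H\"older's inequality show that the $p$-th moment $m(t)$ of the integral satisfies $m'\le\frac{p(p-1)}2m^{1-2/p}\|\,\|\Phi_t\|_{\HS}\|_p^2$. Integration and approximation give \eqref{eq:zakai}.

We use the following standard consequences of Picard iteration in exponentially weighted norms. For each forcing $y\in L^2_\loc(\R_+;H)$ in place of $G$, equation \eqref{eq:sve} has a unique predictable solution $u^y\in L^2_\loc(\R_+;L^2(\Omega;H))$. On bounded intervals it depends on $y$ causally and Lipschitz continuously. The solution $u=u^G$ is defined at every $t$ and is locally bounded in every $L^p(\Omega)$. For $T\ge0$, the process $u^y(T+\cdot)$ solves \eqref{eq:sve} with the noise $W_{T+\cdot}-W_T$ and the \emph{restarted forcing}
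\[
y_T(t)=y(T+t)+\int_0^TE_b(T+t-s)b(u^y(s))\dd s+\int_0^TE_\sigma(T+t-s)\sigma(u^y(s))\dd W_s .
\]
Conditionally on $\F_T$, it is therefore the solution with the frozen forcing $y_T$; this is the Markov property of the shift lift, cf.~\cite{BDK}. By \eqref{eq:zakai} and Assumption T, uniformly in $T$,
\begin{equation}\label{eq:restart}
\|G_T(t)-g\|_p\lesssim\Big(1+R+\sup_{s\ge0}\|u(s)\|_p\Big)\omega(t).
\end{equation}

For a finitely supported sequence $w\ge0$, let $\mathcal D_w(y,y')$ be the $1$-Wasserstein distance between the laws of $u^y$ and $u^{y'}$ for the seminorm $\sum_nw_n\|\cdot\|_{L^2(n,n+1)}$. We identify $g$ with the constant forcing. The limit theorems will follow from the estimate
\begin{equation}\label{eq:forget}
\|\mathcal D_w(G_T,g)\|_2\lesssim\sum_{n\ge0}w_n\,\omega(n)\qquad\text{uniformly in $T\ge0$ and $w$.}
\end{equation}

\section{Limit distributions under contraction}\label{sec:contr}

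We work with $L^p$-norms and not with their $p$-th powers. This leads to a nonlinear Gronwall inequality.

\begin{lemma}\label{lem:gronwall}
Let $\kappa_p<1$, and let $\delta\ge0$ be measurable and locally bounded with
\[
\delta\le f+L_b\,e_b*\delta+\sqrt{p-1}\,L_\sigma\,(e_\sigma^2*\delta^2)^{1/2}.
\]
Then $\sup\delta\le(1-\kappa_p)^{-1}\sup f$. If $f\le A\omega$, then $\delta\lesssim A\omega$.
\end{lemma}

\begin{proof}
The first claim follows by taking suprema over $[0,t]$. For the second, choose $\varepsilon\in(0,1)$ with $\kappa_p(1-\varepsilon)^{-\lambda}<1$ and put $Q(t)=\sup_{s\le t}\delta(s)/\omega(s)$. Splitting both kernels at $\varepsilon t$ gives
\[
\delta(t)\le A\omega(t)+\kappa_p\,\omega((1-\varepsilon)t)\,Q(t)+C\omega(\varepsilon t)\sup\delta.
\]
Hence $Q\le A+\kappa_p(1-\varepsilon)^{-\lambda}Q+C\varepsilon^{-\lambda}(1-\kappa_p)^{-1}A$, and $Q\lesssim A$.
\end{proof}

\begin{theorem}\label{thm:contr}
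Let $p\ge2$ and $\kappa_p<1$. Then $\sup_t\|u(t)\|_p\lesssim1+\|g\|+R$, and there is a probability measure $\pi_g$, depending on $G$ only through $g$, such that
\[
\W_p(\Law(u(t)),\pi_g)\lesssim(1+\|g\|+R)(1+t)^{-\lambda},\qquad \W_p(\pi_g,\pi_{g'})\le\frac{\|g-g'\|}{1-\kappa_p}.
\]
The implicit constants in these bounds do not depend on $G$. Moreover, \eqref{eq:forget} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:zakai}, Lemma \ref{lem:gronwall} applies to $\delta(t)=\|u(t)\|_p$ with
\[
f=\|g\|+R+\|b(0)\|\,\|e_b\|_{L^1}+\sqrt{p-1}\,\|\sigma(0)\|\,\|e_\sigma\|_{L^2}.
\]
This gives the moment bound. The lemma also applies to the $L^p$-distance of two solutions with the same noise, with $f$ the $L^p$-distance of their forcings. Drive $u^g$ by $W_{T+\cdot}-W_T$. Then \eqref{eq:restart} yields
\begin{equation}\label{eq:sync}
\sup_{T\ge0}\|u(T+t)-u^g(t)\|_p\lesssim(1+\|g\|+R)\,\omega(t).
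\end{equation}
For $G\equiv g$ this shows that $\Law(u^g(t))$ is Cauchy in $\W_p$ and converges at rate $\omega$ to some $\pi_g$. The case $T=0$ extends this to general $G$. The first part of the lemma, applied to $u^g-u^{g'}$, bounds $\W_p(\pi_g,\pi_{g'})$. Finally,
\[
\mathcal D_w(G_T,g)\le\sum_nw_n\,\E\big[\|u(T+\cdot)-u^g\|_{L^2(n,n+1)}\,\big|\,\F_T\big],
\]
so \eqref{eq:sync} implies \eqref{eq:forget}.
\end{proof}

\section{Limit distributions without contraction}\label{sec:ell}

In this section $L_b$ and $L_\sigma$ are arbitrary, and we assume the following.

\begin{assE}
We have $H_b=H_\sigma=K$, $E_b=E_\sigma=E$, $q=2$ and $\lambda>1/2$. Moreover:
\begin{enumerate}
\item[(a)] $e(t)\coloneqq\|E(t)\|_{\HS}\lesssim\min\{t^{-\rho},t^{-1-\lambda}\}$ for some $\rho\in[0,1/2)$;
\item[(b)] $\|b(x)\|\le B+\ell\|x\|$ for constants $B,\ell$ with $\ell\int_0^\infty\|E(t)\|_{L(K,H)}\dd t<1$;
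\item[(c)] $\|\sigma\|_\infty\coloneqq\sup_x\|\sigma(x)\|_{L(U,K)}<\infty$, and $\sigma(x)\sigma(x)^*\ge c_0\,\mathrm{Id}_K$ for some $c_0>0$ and all $x$.
\end{enumerate}
\end{assE}

Replacing $u,b,\sigma$ by $u-g$, $b(g+\cdot)$, $\sigma(g+\cdot)$ changes only $B$, so in the proofs we take $g=0$. We abbreviate
\[
\mathrm dZ^y_t=b(u^y(t))\dd t+\sigma(u^y(t))\dd W_t .
\]
Only Hilbert--Schmidt operators will be integrated against such differentials.

Let $M\ge4$ be an integer. We call $[jM,(j+1)M]$ the $j$-th \emph{block} and write $|\cdot|_j$ for the $L^2$-norm on it. Constants denoted by $C,C_1,C_2,C_3$ do not depend on $M$.

\subsection{Envelopes and weights}

Let $k(t)=\ell\|E(t)\|_{L(K,H)}$ and $r=\sum_{i\ge1}k^{*i}$. By Lemma \ref{lem:tail}, $r\in\T$. For $0\le\psi\in L^2_\loc(\R_+)$, the function $\widehat\psi=\psi+r*\psi$ solves $\widehat\psi=\psi+k*\widehat\psi$. We call $\psi$ an \emph{envelope} of $y$, and write $y\preceq\psi$, if $\|y(t)\|\le\psi(t)$ for almost every $t$.

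For $T\ge0$ put
\[
\iota_T(t)=\|e\|_{L^1((t-T)_+,t)}+\|e\|_{L^2((t-T)_+,t)}.
\]
A \emph{$T$-innovation} is a measurable process $\I\ge0$ with
\[
\|\I(t)\|_p\le(2B+6\|\sigma\|_\infty)\sqrt p\;\iota_T(t)\qquad\text{for all }t\ge0,\ p\ge2.
\]
The basic example is
\[
\I^y(t)=B\int_0^{t\wedge T}e(t-s)\dd s+\Big\|\int_0^{t\wedge T}E(t-s)\sigma(u^y(s))\dd W_s\Big\|,
\]
for which \eqref{eq:zakai} gives this bound with the constant $B+\|\sigma\|_\infty$. Given $\psi$ and $\I$, define the \emph{updated envelope}
\[
\psi'(t)=(\psi+\I)(T+t)+\int_0^Tk(T+t-s)(\widehat\psi+\widehat\I)(s)\dd s .
\]
The function $v=(\widehat\psi+\widehat\I)(T+\cdot)$ solves $v=\psi'+k*v$. Hence
\begin{equation}\label{eq:update}
\widehat{\psi'}=(\widehat\psi+\widehat\I)(T+\cdot).
\end{equation}
Let $y\preceq\psi$ and $\I\ge\I^y$. On $[0,T]$ we have $\|u^y\|\le\psi+\I^y+k*\|u^y\|$, and so $\|u^y\|\le\widehat\psi+\widehat{\I^y}$. Inserting this into the definition of $y_T$, and using that $\iota_T$ is bounded uniformly in $T$, we obtain almost everywhere
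\begin{equation}\label{eq:env}
\|y_T\|+(\I-\I^y)(T+\cdot)\le\psi',\qquad \|u^y(t)\|_p\le\widehat\psi(t)+C\sqrt p .
\end{equation}

Let $\eta=(\eta_j)_{j\ge0}$ range over finitely supported sequences in $[0,1]$, and put $\tau\eta=(0,\eta_0,\eta_1,\dots)$.

\begin{lemma}\label{lem:weights}
There are numbers $\zeta_j\in[1,C]$ such that the weights
\[
V_\eta(\psi)=\exp\sum_{j\ge0}\eta_j\big(|\widehat\psi|_j-\zeta_j\big)
\]
satisfy, for every deterministic envelope $\psi$ and every $T$-innovation,
\begin{align}
\|V_\eta(\psi')\|_4&\le V_{\tau^i\eta}(\psi)&&\text{if $T=iM$, $i\in\{1,2\}$},\label{eq:V1}\\
\|V_\eta(\psi')\|_4&\le\exp\|\widehat\psi\|_{L^2}^2&&\text{for all $T\ge0$}.\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
Put $\beta_j^T=|\widehat{\iota_T}(T+\cdot)|_j$. Since $\iota_T(t)\le C\omega((t-T)_+)$, Lemma \ref{lem:tail} gives $\widehat{\iota_T}(T+t)\le C\omega(t)$. As $\lambda>1/2$, it follows that $\sum_j(\beta^T_j)^2\le C$.

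For $T\ge1$, Assumption E(a) gives $\iota_T\le C(\1_{[0,T]}+h_0*\1_{[0,T]})$ with $h_0(t)=(1+t)^{-1-\lambda}$. Thus $\widehat{\iota_T}(T+t)\le\int_t^{t+T}h$ for $t>0$, where $h=C(h_0+r+r*h_0)\in\T$. The numbers $\beta_j=\beta_j^M+\beta_j^{2M}$ therefore satisfy
\[
\sum_{j\ge0}\beta_j\le C+2\sqrt M\sum_{j\ge1}\int_{jM}^{(j+3)M}h\le C+CM^{1/2-\lambda}\le C.
\]

Let $S=\sum_j\eta_j|\widehat\I(T+\cdot)|_j$ and $s=\sum_j\eta_j\beta_j^T$. By Minkowski's inequality, $\|S\|_p\le Cs\sqrt p$ for all $p\ge2$. So $S$ is sub-Gaussian and $\|\exp S\|_4\le\exp(C(s+s^2))$. For every $T$, the Cauchy--Schwarz inequality gives $s+s^2\le C\sum_j\eta_j$. For $T\in\{M,2M\}$ we have $s\le\sum_j\eta_j\beta_j\le C$. Hence, for some $C_1$,
\[
\|\exp S\|_4\le\exp\Big(C_1\sum_j\eta_j\Big),\qquad\text{respectively}\qquad\|\exp S\|_4\le\exp\Big(C_1\sum_j\eta_j\beta_j\Big).
\]
Set $\zeta_j=1+C_1+C_1\sum_{i\ge j}\beta_i$. Then \eqref{eq:V1} follows from \eqref{eq:update} and $\zeta_j-C_1\beta_j=\zeta_{j+1}\ge\zeta_{j+2}$. Similarly, \eqref{eq:V2} follows from $\zeta_j-C_1\ge1$ and $(x-1)_+\le x^2$.
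\end{proof}

A \emph{mixture} is a finite sum $\sum_ic_iV_{\eta^i}$ with $c_i\ge0$, and its \emph{mass} is $\sum_ic_i$. For a function $a$ from envelopes to $[0,\infty]$, let $[a]$ be the infimum of the masses of all mixtures that dominate $a$ everywhere.

\subsection{A controlled solution}

The next lemma cancels the difference of the drifts exactly, and the difference of the noise terms after a short delay.

\begin{lemma}\label{lem:control}
Let $y-y'$ vanish outside $[0,M]$, and put $\delta=|y-y'|_0$. There are a differential $\mathrm dY=\Sigma\dd W-\phi\dd t$ and a predictable $U$-valued process $c$ with the following properties.
\begin{enumerate}
\item[(a)] The process $v(t)=y'(t)+\int_0^tE(t-s)\dd(Z^y-Y)_s$ satisfies
\[
\mathrm d(Z^y-Y)=b(v)\dd t+\sigma(v)(\mathrm dW+c\dd t),\qquad \E\int_0^\infty\|c_t\|^2\dd t\le C\delta^2.
\]
\item[(b)] The function $h(t)=\|\Sigma_t\|_2+\|\phi_t\|_2$ satisfies $\|h\|_{L^2}\le C\delta$ and $\|h\|_{L^2(3M/2,\infty)}\le\varepsilon(M)\delta$, where $\varepsilon(M)\to0$ as $M\to\infty$, independently of $y,y'$.
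\item[(c)] We have $\|\Sigma_t\|_4+\|\phi_t\|_4\le C$, and $\|\int_0^TE(t-s)\dd Y_s\|_p\le4\|\sigma\|_\infty\sqrt p\,\iota_T(t)$ for $t>T$ and $p\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of finite rank in $K$, let $\varphi=n\1_{[0,1/n]}$ with $n\ge1$, and put $\widetilde E=E-\varphi*(EP)$. Since $E\in L^2(\R_+;L_2(K,H))$, we can fix first $P$ and then $n$ so that $k_1=L_\sigma^2\|\widetilde E\|_{\HS}^2$ has integral less than one. Let $z$ solve the Lipschitz equation
\[
z(t)=y(t)-y'(t)+\int_0^t\widetilde E(t-s)\Sigma_s\dd W_s,\qquad\Sigma=\sigma(u^y)-\sigma(u^y-z),
\]
and put $\phi_t=\int_0^t\varphi(t-s)P\Sigma_s\dd W_s$. By the stochastic Fubini theorem, $z=y-y'+\int_0^\cdot E(\cdot-s)\dd Y_s$. Thus $v=u^y-z$, and the identity in (a) holds with
\[
c=\sigma(v)^*\big(\sigma(v)\sigma(v)^*\big)^{-1}\big(b(u^y)-b(v)+\phi\big).
\]
The function $m(t)=\E\|z(t)\|^2$ satisfies $m\le\|y-y'\|^2+k_1*m$. With $r_1=\sum_{i\ge1}k_1^{*i}\in L^1$ we get
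\[
\int_0^\infty m\le C\delta^2,\qquad\int_{3M/2-1}^\infty m\le\delta^2\int_{M/2-1}^\infty r_1 .
\]
Since $h(t)^2+\E\|c_t\|^2\le Cm(t)+C\int_{(t-1)_+}^tm$, this proves (a) and (b).

For (c) we use $\|\Sigma\|\le2\|\sigma\|_\infty$ and \eqref{eq:zakai}. The first bound is immediate. For the second, write
\[
\int_0^TE(t-s)\dd Y_s=\int_0^T\Big(E(t-s)-\int_s^TE(t-s')P\varphi(s'-s)\dd s'\Big)\Sigma_s\dd W_s .
\]
By Young's inequality, the bracket has norm at most $2\|e\|_{L^2(t-T,t)}$ in $L^2(0,T;L_2(K,H))$.
\end{proof}

\subsection{The renewal inequality}

Let $J=(J_i)$ be a finite family of bounded, measurable, compactly supported maps $J_i\colon\R_+\to L_2(K,\Y_i)$, where the $\Y_i$ are Hilbert spaces. Give $\Y=\prod_i\Y_i$ the sum norm, and define
\[
I_m^y=\int_0^\infty J(mM+s)\dd Z^y_s\in\Y,\qquad D_m(y,y')=\W_1\big(\Law(I_m^y),\Law(I^{y'}_m)\big).
\]
Note that $D_0$ does not depend on $M$.

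\begin{proposition}\label{prop:response}
Uniformly in $T\ge0$ and $J$,
\[
\|D_0(G_T,0)\|_2\lesssim\sum_i\sum_{n\ge0}\omega(n)\sup_{s\in[n,n+1]}\|J_i(s)\|_{\HS}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Lipschitz constants and oscillations.} Let $a_{m,j}(\psi)$ be the smallest constant such that $D_m(y,y')\le a_{m,j}(\psi)|y-y'|_j$ whenever $y,y'\preceq\psi$ differ only on block $j$. Let $o_m(\psi)$ be the supremum of $D_m(y,y')$ over all $y,y'\preceq\psi$ that differ only on block $0$. Since $J$ has compact support, these functions vanish when $m+j$, respectively $m$, is large. Changing a forcing one block at a time preserves the envelope. So for all $x,x'\preceq\psi$,
\begin{equation}\label{eq:hybrid}
D_m(x,x')\le\min\big\{a_{m,0}(\psi)|x-x'|_0,\ o_m(\psi)\big\}+\sum_{j\ge1}a_{m,j}(\psi)|x-x'|_j .
\end{equation}

Suppose that $y,y'\preceq\psi$ differ only on a block $j\ge1$. The two solutions agree on $[0,M]$, and $y_M-y'_M=(y-y')(M+\cdot)$. Both restarted forcings have the envelope $\psi'$ built from the $M$-innovation $\I^y$. Conditioning on $\F_M$ gives $D_m(y,y')\le\E D_{m+1}(y_M,y_M')$. Hence $[a_{m,j}]\le[a_{m+1,j-1}]$ by \eqref{eq:V1}, and
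\begin{equation}\label{eq:shift}
[a_{m,j}]\le\mathsf a_{m+j},\qquad\text{where }\mathsf a_m\coloneqq[a_{m,0}].
\end{equation}
We also put $\mathsf o_m=[o_m]$ and $\mathsf w_m=\sum_i\sup_{s\in[mM,(m+1)M]}\|J_i(s)\|_{\HS}$. We bound $\mathsf a_m$ and $\mathsf o_m$ by backward induction, so we may assume that they are finite for all larger indices.

\textit{Step 2. The state after two blocks.} Fix $m$ and $\psi$, and let $y,y'\preceq\psi$ differ only on block $0$. Put
\[
\delta=|y-y'|_0,\qquad\varsigma=|\widehat\psi|_0+|\widehat\psi|_1,
\]
so that $\delta\le2\varsigma$. Let $Y$ be given by Lemma \ref{lem:control}. For an It\^o differential $\mathrm dZ$ on $[0,2M]$, define an element of $\Y\times L^2_\loc$ by
\[
\X(Z)=\Big(\int_0^{2M}J(mM+s)\dd Z_s,\ \ y(2M+\cdot)+\int_0^{2M}E(2M+\cdot-s)\dd Z_s\Big).
\]
Let $N_*(Z)$ be the norm of the first integral, and $N_j(Z)$ the norm $|\cdot|_j$ of the second integral.

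Suppose that the drift and diffusion coefficients of $Z$ at time $s$ have $L^p(\Omega)$-norms at most $h(s)$, where $p\in\{2,4\}$. For $j\ge1$, the kernel in $N_j$ is bounded by $C(jM)^{-1-\lambda}$. So \eqref{eq:zakai} and Minkowski's inequality give
\begin{align*}
\|N_*(Z)\|_p&\le C\sqrt M(\mathsf w_m+\mathsf w_{m+1})\|h\|_{L^2(0,2M)},\\
\|N_j(Z)\|_p&\le CM^{-\lambda}j^{-1-\lambda}\|h\|_{L^2(0,2M)},\qquad j\ge1.
\end{align*}
For $j=0$ we split the integral at $3M/2$ and apply Young's inequality to the later part:
\[
\|N_0(Z)\|_2\le CM^{-\lambda}\|h\|_{L^2(0,2M)}+C\|h\|_{L^2(3M/2,2M)}.
\]
With $C$ large enough, define
\[
\mathsf v_m=CM(\mathsf w_m+\mathsf w_{m+1}),\quad\varepsilon_0=C(\varepsilon(M)+M^{-\lambda}),\quad\varepsilon_j=CM^{1/2-\lambda}j^{-1-\lambda}\quad(j\ge1).
\]
Since $\lambda>1/2$, we have $\sum_j\varepsilon_j\to0$ as $M\to\infty$. Lemma \ref{lem:control}(b) gives
\begin{equation}\label{eq:Nsmall}
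\|N_*(Y)\|_2\le\mathsf v_m\delta,\qquad\|N_j(Y)\|_2\le\varepsilon_j\delta\quad(j\ge0).
\end{equation}
For $Z\in\{Y,Z^y,Z^{y'}\}$ and $p=4$ we may take $h=C(1+\widehat\psi)$, by Lemma \ref{lem:control}(c) and \eqref{eq:env}. Thus
\begin{equation}\label{eq:Nbig}
\|N_*(Z)\|_4\le\mathsf v_m(1+\varsigma),\qquad\|N_j(Z)\|_4\le\varepsilon_j(1+\varsigma)\quad(j\ge1).
\end{equation}

Let $\nu=\Law(\X(Z^y-Y))$ and $\mu=\Law(\X(Z^{y'}))$. Their relative entropy satisfies
\[
\mathrm{Ent}(\nu|\mu)\le\tfrac12\E\int_0^{2M}\|c_t\|^2\dd t\le C_2\delta^2 .
\]
To see this, switch the control $c$ off when $\int_0^t\|c\|^2$ reaches a level $N$, and solve \eqref{eq:sve} with forcing $y'$ and the correspondingly shifted noise. By Girsanov's theorem, the resulting law of $\X$ obeys the entropy bound. By Lemma \ref{lem:control}(a) and uniqueness, this solution agrees with $v$ until the control is switched off. So the laws converge to $\nu$ as $N\to\infty$, and the bound persists by lower semicontinuity. Standard inequalities \cite[Section 2.4]{Ts} now give
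\begin{equation}\label{eq:hell}
\int\big(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\mu}\big)^2\le C_2\delta^2,\qquad d_{\mathrm{TV}}(\nu,\mu)\le1-\tfrac12\exp(-4C_2\varsigma^2)\eqqcolon\mathfrak q(\varsigma)^2 .
\end{equation}

\textit{Step 3. Comparison of the two solutions.} Let $F\colon\Y\to\R$ be $1$-Lipschitz and put $\Phi(z,x)=\E F(z+I^x_{m+2})$. Restarting at time $2M$, after which $y$ and $y'$ agree, we find
\begin{equation}\label{eq:split}
\E F(I^y_m)-\E F(I_m^{y'})=\E\big[\Phi(\X(Z^y))-\Phi(\X(Z^y-Y))\big]+\int\Phi\dd(\nu-\mu).
\end{equation}
Also $|\Phi(z,x)-\Phi(z',x')|\le\|z-z'\|+D_{m+2}(x,x')$.

Choose mixtures $A_j\ge a_{m+2,j}$ and $O\ge o_{m+2}$, with $A_j=0$ for large $j$. Let $A_j^*$ and $O^*$ be obtained by replacing every $\eta$ in them by $\tau^2\eta$, and put
\[
\Theta=\mathsf v_m+\sum_{j\ge0}\varepsilon_jA_j^* .
\]
Take any coupling of $\nu$ and $\mu$. By the gluing lemma it can be realised by driving $u^{y'}$ with a second Wiener process, suitably coupled with $W$. By Lemma \ref{lem:control}(c),
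\[
\I(t)=\I^y(t)+\I^{y'}(t)+\1_{\{t>2M\}}\Big\|\int_0^{2M}E(t-s)\dd Y_s\Big\|
\]
is a $2M$-innovation whatever the coupling, because only the marginal laws of the three terms enter. By \eqref{eq:env}, the updated $\psi'$ is an envelope of the second components of $\X(Z^y)$, $\X(Z^y-Y)$ and $\X(Z^{y'})$. By \eqref{eq:V1}, $\|A_j(\psi')\|_4\le A_j^*(\psi)$ and $\|O(\psi')\|_4\le O^*(\psi)$.

We apply \eqref{eq:hybrid} twice, with H\"older's inequality. The first entry of the minimum and \eqref{eq:Nsmall} bound the first term of \eqref{eq:split} by $\delta\,\Theta(\psi)$. The second entry and \eqref{eq:Nbig} give, for every coupling,
\[
\big\|\Phi(\X(Z^y-Y))-\Phi(\X(Z^{y'}))\big\|_2\le\Lambda\coloneqq O^*(\psi)+3(1+\varsigma)\Theta(\psi).
\]
For a maximal coupling, this and \eqref{eq:hell} yield $|\int\Phi\dd(\nu-\mu)|\le\mathfrak q(\varsigma)\Lambda$. For the independent coupling it reads $\int(\Phi-\mu(\Phi))^2\dd(\nu+\mu)\le\Lambda^2$. Factorising $\mathrm d\nu-\mathrm d\mu=(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\mu})(\sqrt{\mathrm d\nu}+\sqrt{\mathrm d\mu})$ and using \eqref{eq:hell}, we get $|\int\Phi\dd(\nu-\mu)|\le\sqrt{2C_2}\,\delta\Lambda$. By Kantorovich duality,
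\[
D_m(y,y')\le\delta\,\Theta(\psi)+\min\big\{\sqrt{2C_2}\,\delta,\ \mathfrak q(\varsigma)\big\}\Lambda .
\]
Since $\delta\le2\varsigma$, we obtain, as functions of $\psi$,
\begin{equation}\label{eq:pointwise}
a_{m,0}\le C\,O^*+C(1+\varsigma)\Theta,\qquad o_m\le\mathfrak q(\varsigma)\,O^*+5(1+\varsigma)\Theta .
\end{equation}

\textit{Step 4. Closing the recursion.} Fix $\zeta^*\ge\zeta_0+\zeta_1+1$ independent of $M$. Choose $s\in(0,1]$ with $\mathfrak q(\zeta^*)\le\exp(-s\zeta^*)$, and put $\theta=\exp(-s)<1$. Since $\mathfrak q$ is increasing and at most one,
\[
\mathfrak q(\varsigma)\le\exp(s(\varsigma-\zeta^*))\le\theta\,V_{(s,s,0,\dots)}(\psi),\qquad1+\varsigma\le\exp(\zeta^*)\,V_{(1,1,0,\dots)}(\psi).
\]
All weights occurring in $O^*$ and $\Theta$, including $V_0=1$, have $\eta_0=\eta_1=0$. Their products with the two weights above are therefore again of the form $V_\eta$. Taking the infimum over $A_j$ and $O$ in \eqref{eq:pointwise} and using \eqref{eq:shift}, we arrive at
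\[
\mathsf a_m\le C\mathsf o_{m+2}+C\vartheta_m,\qquad\mathsf o_m\le\theta\,\mathsf o_{m+2}+C\vartheta_m,\qquad\vartheta_m\coloneqq\mathsf v_m+\sum_{j\ge0}\varepsilon_j\mathsf a_{m+2+j}.
\]
Hence $\mathsf a_m\le C_3\sum_{i\ge0}\theta^i\vartheta_{m+2i}$, where $C_3$ and $\theta$ do not depend on $M$. Now fix $M$ so large that $C_3(1-\theta)^{-1}\sum_j\varepsilon_j<1$. Then
\[
\mathsf a_m\le\sum_{n\ge0}\mathsf k'_n\mathsf w_{m+n}+\sum_{n\ge2}\mathsf k_n\mathsf a_{m+n},\qquad\text{with }\mathsf k,\mathsf k'\in\T,\quad\sum_n\mathsf k_n<1.
\]
Iterating and using Lemma \ref{lem:tail}, we get $\mathsf a_m\le\sum_n\mathsf r_n\mathsf w_{m+n}$ for a sequence $\mathsf r\in\T$ that does not depend on $J$.

\textit{Step 5. Conclusion.} Take $\psi=\|G\|\in L^2$, and update it with the $T$-innovation $\I^G$. Then $\psi'$ is an envelope of both $G_T$ and $0$. By \eqref{eq:env} and \eqref{eq:restart}, $\|\,|G_T|_j\|_4\lesssim\omega(j)$. So \eqref{eq:hybrid}, \eqref{eq:shift}, \eqref{eq:V2} and Lemma \ref{lem:tail} give
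\[
\|D_0(G_T,0)\|_2\lesssim\sum_j\mathsf a_j\,\omega(j)\le\sum_m\mathsf w_m\sum_{j\le m}\mathsf r_{m-j}\,\omega(j)\lesssim\sum_m\mathsf w_m\,\omega(m).
\]
As $M$ is fixed, this is the assertion.
\end{proof}

\subsection{Limit distributions}

\begin{theorem}\label{thm:ell}
Suppose that Assumption E holds. Then $\sup_t\|u(t)\|_p<\infty$ for every $p<\infty$, and there is a probability measure $\pi_g$, depending on $G$ only through $g$, such that
\[
\W_1(\Law(u(t)),\pi_g)\lesssim(1+t)^{-\lambda}.
\]
Moreover, \eqref{eq:forget} holds. The implicit constants may depend on $g$ and $R$.
\end{theorem}

\begin{proof}
The moment bound holds for almost every $t$ by \eqref{eq:env}, and then for every $t$ by \eqref{eq:sve}.

Set $E=0$ on $(-\infty,0]$. Take $\Y_i=L^2(i,i+1;H)$ and $J_i(s)=w_iE(\cdot-s)|_{[i,i+1]}$. Then $J_i(s)=0$ for $s>i+1$, and $\|J_i(s)\|_{\HS}\lesssim w_i(2+i-s)^{-1-\lambda}$ otherwise. Since $u^y=y+\int E(\cdot-s)\dd Z_s^y$, we have
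\[
\mathcal D_w(y,0)\le\sum_iw_i\|y\|_{L^2(i,i+1)}+D_0(y,0).
\]
Now \eqref{eq:forget} follows from \eqref{eq:restart}, Proposition \ref{prop:response} and Lemma \ref{lem:tail}.

To treat a single time, we restart one unit earlier, which removes the singularity of $E$. Let $\Y$ be the Hilbert space with norm
\[
\|x\|_\Y^2=\|x(1)\|^2+\int_0^1(1-s)^{-2\rho}\|x(s)\|^2\dd s.
\]
For $x,x'\in\Y$, the function $m(t)=\E\|u^x(t)-u^{x'}(t)\|^2$ satisfies
\[
m(t)\le3\|x(t)-x'(t)\|^2+C\int_0^t(t-s)^{-2\rho}m(s)\dd s,\qquad t\le1.
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{He} gives $m(1)\le C\|x-x'\|_\Y^2$. Thus $\Psi(x)=\E f(u^x(1))$ is $C$-Lipschitz on $\Y$ whenever $f$ is $1$-Lipschitz on $H$.

Let $t\ge1$, and put $J(s)=E(t-1-s+\cdot)|_{[0,1]}$ for $s\le t-1$ and $J(s)=0$ otherwise. Since $\int_0^1(1-x)^{-2\rho}x^{-2\rho}\dd x<\infty$, we have $\|J(s)\|_{L_2(K,\Y)}\lesssim(t-s)^{-1-\lambda}$ for $s\le t-1$. Moreover $y_{t-1}=y(t-1+\cdot)+I_0^y$ on $[0,1]$. Restarting at the times $T$ and $T+t-1$, we obtain
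\[
|\E f(u(T+t))-\E f(u^0(t))|\le C\,\E\|G_T(t-1+\cdot)\|_\Y+C\,\E D_0(G_T,0)\lesssim\omega(t),
\]
uniformly in $T$ and $f$. For $G\equiv0$ this shows that $\Law(u^0(t))$ is Cauchy in $\W_1$ and converges at rate $\omega$. The case $T=0$ extends this to general $G$.
\end{proof}

\section{Limit theorems}\label{sec:limit}

In this section we assume that \emph{either $\kappa_2<1$ or Assumption E holds}, and write $\pi=\pi_g$. We use the observables of \cite{BBCF}: for some $\gamma\in(0,1]$ and $m\ge1$,
\begin{equation}\label{eq:f}
|f(x)-f(y)|\lesssim(1+\|x\|^m+\|y\|^m)^{1-\gamma}\|x-y\|^\gamma,\qquad\sup_{t\ge0}\|u(t)\|_{2m}<\infty .
\end{equation}
The moment condition is automatic if $m=1$, if $\kappa_{2m}<1$, or under Assumption E. In particular, all Lipschitz functions are allowed. By Young's inequality, uniformly in $\epsilon>0$,
\begin{equation}\label{eq:young}
|f(x)-f(y)|\lesssim\epsilon^\gamma(1+\|x\|^m+\|y\|^m)+\epsilon^{\gamma-1}\|x-y\|.
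\end{equation}
Put $\bY_n=f(u(n+\cdot))-\pi(f)\in L^1(0,1)$. These variables have bounded second moments.

\begin{lemma}\label{lem:mix}
Uniformly in integers $N\ge0$ and $0\le n\le n'$, and in functions $\phi$ that are $1$-Lipschitz for the sum of the $L^1(0,1)$-norms,
\[
\big\|\E[\phi(\bY_{N+n},\dots,\bY_{N+n'})\mid\F_N]-\E\phi(\bY_n,\dots,\bY_{n'})\big\|_2\lesssim\sum_{i=n}^{n'}(1+i)^{-\gamma\lambda}.
\]
\end{lemma}

\begin{proof}
Let $w_i=\omega(i)^{\gamma-1}$ for $n\le i\le n'$, and $w_i=0$ otherwise. Given $\F_N$, couple the solutions with forcings $G_N$ and $G$ optimally for $\mathcal D_w$, and use \eqref{eq:young} with $\epsilon=\omega(i)$ on $[i,i+1]$. The difference in question is then at most a constant times
\[
\sum_{i=n}^{n'}\omega(i)^\gamma\Big(1+\E\Big[\int_{N+i}^{N+i+1}\|u(t)\|^m\dd t\,\Big|\,\F_N\Big]\Big)+\mathcal D_w(G_N,g)+\mathcal D_w(G,g).
\]
Now use the moment bound, and \eqref{eq:forget} with $T=N$ and $T=0$.
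\end{proof}

\subsection{Law of large numbers}

\begin{theorem}\label{thm:lln}
Under \eqref{eq:f}, for $T\ge2$,
\[
\E\Big|\frac1T\int_0^Tf(u(t))\dd t-\pi(f)\Big|^2\lesssim\begin{cases}T^{-1},&\gamma\lambda>1/2,\\T^{-1}(\log T)^2,&\gamma\lambda=1/2,\\T^{-2\gamma\lambda},&\gamma\lambda<1/2.\end{cases}
\]
\end{theorem}

\begin{proof}
We may assume that $T$ is an integer. Let $y_n=\int_0^1\bY_n$. By Fatou's lemma, $\pi$ has a finite $2m$-th moment. The $\W_1$-rate and \eqref{eq:young} then give $|\E y_n|\lesssim(1+n)^{-\gamma\lambda}$, so the bias obeys the stated bound.

Let $\F_t$ be trivial for $t<0$, and write $y_n-\E y_n=\sum_{j\ge0}d_{n,j}$ with
\[
d_{n,j}=\E[y_n\mid\F_{n+2-2^j}]-\E[y_n\mid\F_{n+2-2^{j+1}}].
\]
By Lemma \ref{lem:mix}, $\|d_{n,j}\|_2\lesssim2^{-j\gamma\lambda}$. The variables $d_{n,j}$ and $d_{n',j}$ are orthogonal when $|n-n'|\ge2^j$, and $d_{n,j}=0$ when $2^j>n+2$. Therefore
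\[
\Big\|\sum_{n<T}(y_n-\E y_n)\Big\|_2\lesssim\sqrt T\sum_{2^j\le T+1}2^{j(1/2-\gamma\lambda)},
\]
which gives the three cases.
\end{proof}

\subsection{Functional central limit theorem}

We use the following theorem of Peligrad and Utev \cite{PU}. Let $(\bar y_n)$ be a centred, square-integrable, stationary and ergodic sequence, adapted to a stationary filtration $(\mathcal G_n)$, and let $S_n=\bar y_1+\dots+\bar y_n$. If $\sum_nn^{-3/2}\|\E[S_n|\mathcal G_0]\|_2<\infty$, then $\bar\sigma^2=\lim n^{-1}\E S_n^2$ exists, and $n^{-1/2}S_{\lfloor n\cdot\rfloor}$ converges weakly to $\bar\sigma$ times a Brownian motion.

\begin{theorem}\label{thm:clt}
Suppose that \eqref{eq:f} holds and $\gamma\lambda>1/2$. Then, in $C([0,1])$ as $T\to\infty$,
\[
\Big(\frac1{\sqrt T}\int_0^{sT}\big(f(u(t))-\pi(f)\big)\dd t\Big)_{s\in[0,1]}\Longrightarrow\sigma_f\,\mathsf B,
\]
where $\mathsf B$ is a standard Brownian motion. Here $\sigma_f^2=\lim_nn^{-1}\E(\sum_{i<n}\int_0^1\bar\bY_i)^2<\infty$, and $\bar\bY$ is the stationary limit in law of $(\bY_{N+i})_i$ as $N\to\infty$.
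\end{theorem}

\begin{proof}
Taking expectations in Lemma \ref{lem:mix} gives
\[
\W_1\big(\Law(\bY_{N+n},\dots,\bY_{N+n'}),\Law(\bY_n,\dots,\bY_{n'})\big)\lesssim\sum_{i=n}^{n'}(1+i)^{-\gamma\lambda}.
\]
So the laws of windows of fixed length are Cauchy as $n\to\infty$. Their limits define a stationary sequence $(\bar\bY_n)_{n\in\mathbb Z}$ with finite second moments, and $\bar y_n=\int_0^1\bar\bY_n$ is centred. Taking $n=0$ and $N\to\infty$, we also obtain
\begin{equation}\label{eq:transfer}
\W_1\big(\Law(\bar\bY_0,\dots,\bar\bY_{n'}),\Law(\bY_0,\dots,\bY_{n'})\big)=o(\sqrt{n'}).
\end{equation}

Let $\phi_0$ be bounded and continuous. Lemma \ref{lem:mix} bounds the covariance of $\phi_0(\bY_{N-k},\dots,\bY_{N-1})$ with $\phi(\bY_{N+n},\dots,\bY_{N+n'})$. Letting $N\to\infty$, we get
\[
\big|\mathrm{Cov}\big(\phi_0(\bar\bY_{-k},\dots,\bar\bY_{-1}),\phi(\bar\bY_n,\dots,\bar\bY_{n'})\big)\big|\lesssim\|\phi_0(\bar\bY_{-k},\dots,\bar\bY_{-1})\|_2\sum_{i=n}^{n'}(1+i)^{-\gamma\lambda}.
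\]
Bounded Lipschitz cylinder functions are dense in $L^2$. Hence $\bar\bY$ is mixing, and so ergodic, and $\|\E[\bar y_n\mid\bar\bY_i,\,i<0]\|_2\lesssim(1+n)^{-\gamma\lambda}$. Since $\gamma\lambda>1/2$, the theorem of Peligrad and Utev applies.

By stationarity and square integrability, $n^{-1/2}\max_{i\le n}\|\bar\bY_i\|_{L^1}\to0$ in probability. So the assertion holds with $\bar\bY$ in place of $\bY$. The rescaled integral is a $T^{-1/2}$-Lipschitz map of $(\bY_0,\dots,\bY_{\lfloor T\rfloor})$ into $C([0,1])$, and \eqref{eq:transfer} completes the proof.
\end{proof}

\section{Markovian lifts}\label{sec:lift}

We now work under Assumptions A and C of \cite{BBCF}, which provide the following. The lift
\[
X_t=S(t)\xi+\int_0^tS(t-s)\xi_b\,b(\Xi X_s)\dd s+\int_0^tS(t-s)\xi_\sigma\,\sigma(\Xi X_s)\dd W_s
\]
is a Markov process on a Hilbert space $\V\hookrightarrow\V_0$, with a Feller semigroup $(P_t)$. The operator $\Xi$ is bounded from $\V_0$ to $H$. The process $u=\Xi X$ solves \eqref{eq:sve} with Lipschitz coefficients, $E_b=\Xi S(\cdot)\xi_b$, $E_\sigma=\Xi S(\cdot)\xi_\sigma$ and $G=\Xi S(\cdot)\xi$. The semigroup $S(t)$ converges strongly on $\V$ to a projection $S_\infty$ that annihilates $S(t)\xi_b$ and $S(t)\xi_\sigma$. Finally,
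\begin{equation}\label{eq:liftass}
\|S(t)-S_\infty\|_{L(\V,\V_0)}\lesssim\omega(t),\qquad\int_0^\infty\big(\|S(t)\xi_b\|_{L(H_b,\V)}+\|S(t)\xi_\sigma\|^2_{L_q(H_\sigma,\V)}\big)\dd t<\infty .
\end{equation}

\begin{corollary}\label{cor:lift}
\begin{enumerate}
\item[(a)] Let $p\ge2$ and $\kappa_p<1$. For every law $\varrho$ on $\V$ with $m_p(\varrho)=(\int\|\xi\|_\V^p\,\varrho(\mathrm d\xi))^{1/p}<\infty$, there is an invariant measure $\pi_\varrho$ with $m_p(\pi_\varrho)<\infty$ and
\[
\W_{p,\V_0}(P_t^*\varrho,\pi_\varrho)\lesssim(1+m_p(\varrho))(1+t)^{-\lambda}.
\]
Moreover, $\pi_\varrho=\int\pi_{\delta_\xi}\,\varrho(\mathrm d\xi)$ and $\W_{p,\V_0}(\pi_{\delta_\xi},\pi_{\delta_{\xi'}})\lesssim\|S_\infty\xi-S_\infty\xi'\|_{\V_0}$.
\item[(b)] Suppose instead that Assumption E holds, that $\xi_b=\xi_\sigma$, and that $\|S(t)\xi_\sigma\|_{L_2(K,\V_0)}$ obeys the bound in E(a). Then, for every $\xi\in\V$, the law of $X_t$ converges in $\W_{1,\V_0}$ at rate $t^{-\lambda}$ to a limit that depends only on $S_\infty\xi$.
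\end{enumerate}
In both cases Theorems \ref{thm:lln} and \ref{thm:clt} hold for every $\xi\in\V$, with $X$ and $\V_0$ in place of $u$ and $H$.
\end{corollary}

\begin{proof}
Fix $\xi\in\V$ and $\epsilon>0$. The pair $(u,\epsilon X)$ solves an equation \eqref{eq:sve} in $H\oplus\V_0$. Its kernels are $(E_b,\epsilon S(\cdot)\xi_b)$ and $(E_\sigma,\epsilon S(\cdot)\xi_\sigma)$, and its coefficients are $b$ and $\sigma$ evaluated at the first component. We have $S(t)\xi_b=(S(t/2)-S_\infty)S(t/2)\xi_b$, and likewise for $\xi_\sigma$. So \eqref{eq:liftass} gives Assumption T with the same $\lambda$, with $g=(\Xi S_\infty\xi,\epsilon S_\infty\xi)$ and $R\lesssim\|\xi\|_\V$. The norms of the kernels increase by $O(\epsilon)$. For small $\epsilon$, the strict inequality $\kappa_p<1$, respectively E(b), is therefore preserved. Theorems \ref{thm:contr}, \ref{thm:ell}, \ref{thm:lln} and \ref{thm:clt} now give all assertions about $\V_0$ for deterministic $\xi$.

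It remains to prove invariance and the moment bound in (a). By \eqref{eq:liftass} and the moment bound for $u$, $\sup_t\|X_t\|_{L^p(\Omega;\V)}\lesssim1+\|\xi\|_\V$. Let $X'$ start from $\xi$ and be driven by $W_{T+\cdot}-W_T$. By \eqref{eq:sync}, $\|\Xi X_{T+t}-\Xi X'_t\|_p\lesssim\omega(t)$ uniformly in $T$. Next, $S(t)(X_T-\xi)$ is the sum of $(S(T+t)-S(t))\xi$ and of integrals that involve $S(s)\xi_b$ and $S(s)\xi_\sigma$ only for $s\ge t$. It therefore tends to zero in $L^p(\Omega;\V)$ as $t\to\infty$, uniformly in $T$. By \eqref{eq:liftass} and dominated convergence, so does $X_{T+t}-X'_t$. Thus $\Law(X_t)$ also converges in $\W_{p,\V}$, and its limit is invariant by the Feller property. For general $\varrho$, integrate in $\xi$ and use the convexity of $\W_p^p$.
\end{proof}

\begin{remark}
Normalise the embeddings in \cite{BBCF} to have norm at most one. The contraction condition in the general case of \cite[Theorem 3.6]{BBCF} then implies
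\[
3^{p-1}\big(L_b^p\|e_b\|_{L^1}^p+c_pL_\sigma^p\|e_\sigma\|_{L^2}^p\big)<1,\qquad\text{with }c_p\ge(p-1)^{p/2}.
\]
Hence $\kappa_p^p<(2/3)^{p-1}$. The conditions for vanishing drift and for additive noise also imply $\kappa_p<1$. The further smallness of the linear growth constants is not needed in Corollary \ref{cor:lift}(a), and $\kappa_p$ does not depend on the choice of lift.
\end{remark}

\section{Fractional kernels and optimality}\label{sec:ex}

\subsection{Fractional kernels}

Let $\alpha\in(1/2,1)$, and let $\mathsf E_{\alpha,\beta}$ be the Mittag-Leffler function. We recall some facts from \cite{GKMR}, for $x\ge0$. One has $|\mathsf E_{\alpha,\beta}(-x)|\lesssim(1+x)^{-1}$, and $x\,\mathsf E_{\alpha,\beta}(-x)\to1/\Gamma(\beta-\alpha)$ as $x\to\infty$. The function $\mathsf E_{\alpha,\alpha}(-x)$ is positive, decreasing and $O((1+x)^{-2})$. For $\theta>0$, the kernel $k_\theta(t)=t^{\alpha-1}\mathsf E_{\alpha,\alpha}(-\theta t^\alpha)$ has integral $1/\theta$.

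\begin{corollary}\label{cor:frac}
Let $b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times n}$ be Lipschitz. Suppose that $\sigma$ is bounded and that, for some $c>0$,
\[
\sigma(x)\sigma(x)^*\ge c\,\mathrm{Id},\qquad\langle b(x),x\rangle\le C-c|x|^2 .
\]
Then there is a probability measure $\pi$ such that, for every $u_0\in\R^d$, the solution of \eqref{eq:frac} satisfies
\[
\W_1(\Law(u(t)),\pi)\lesssim(1+t)^{-\alpha}.
\]
For every Lipschitz $f$, the law of large numbers holds with mean-square error $O(1/T)$, and the functional central limit theorem holds.
\end{corollary}

\begin{proof}
For $\theta>0$ put $b_\theta(x)=b(x)+\theta x$. By variation of constants, $u$ solves \eqref{eq:sve} with drift $b_\theta$, kernel $E=k_\theta\,\mathrm{Id}$ and forcing $G(t)=\mathsf E_{\alpha,1}(-\theta t^\alpha)u_0$. Assumptions T, E(a) and E(c) hold with $\lambda=\alpha$, $\rho=1-\alpha$ and $g=0$. Moreover
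\[
|b_\theta(x)|^2\le(\theta^2-2c\theta+2L_b^2)|x|^2+2\theta C+2|b(0)|^2 .
\]
For $\theta>L_b^2/c$ this gives E(b) with some $\ell<\theta=1/\|k_\theta\|_{L^1}$. Apply Theorems \ref{thm:ell}, \ref{thm:lln} and \ref{thm:clt}.
\end{proof}

The rate is attained for $d=1$, $b(x)=-x$, $\sigma=1$ and $u_0\ne0$. There $\pi$ is centred, and $\E u(t)\sim u_0t^{-\alpha}/\Gamma(1-\alpha)$.

Next we return to the model of \cite[Section 5.2]{BBCF},
\[
u(t)=u_0+\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\big(Au(s)+b(u(s))\big)\dd s+\int_0^t\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}Q^{1/2}\dd W_s,
\]
understood in the mild sense. Here $1/2<\beta<\alpha+1/2$, the operator $Q$ is of trace class, and $A$ has an orthonormal basis of eigenvectors with eigenvalues $-\theta_n\le-\theta_1<0$.

\begin{corollary}
Let $b\colon H\to H$ be Lipschitz with $L_b<\theta_1$. Then Theorems \ref{thm:contr} and \ref{thm:lln} apply, for every $p\ge2$, with $\lambda=\alpha$ if $\beta=\alpha$ and $\lambda=\alpha-\beta+1/2$ otherwise. If $\beta\le\alpha$, the functional central limit theorem holds for all Lipschitz $f$. If $\beta>\alpha$, it fails in general.
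\end{corollary}

\begin{proof}
The mild form has $E_b(t)=t^{\alpha-1}\mathsf E_{\alpha,\alpha}(At^\alpha)$, $E_\sigma(t)=t^{\beta-1}\mathsf E_{\alpha,\beta}(At^\alpha)$, $\sigma=Q^{1/2}$ and $G(t)=\mathsf E_{\alpha,1}(At^\alpha)u_0$. Take $q=\infty$. Then $e_b=k_{\theta_1}$ and $e_\sigma(t)\lesssim t^{\beta-1}(1+t^\alpha)^{-1}$, while $e_\sigma=e_b$ if $\beta=\alpha$. So Assumption T holds with the stated $\lambda$, and $\kappa_p=L_b/\theta_1$. Also $\lambda>1/2$ exactly when $\beta\le\alpha$.

Let $\beta>\alpha$ and $b=0$, and let $f$ be the coordinate along an eigenvector of $A$ outside the kernel of $Q$, with eigenvalue $-\theta$. Then $\int_0^Tf(u(t))\dd t$ is Gaussian. Its variance is a positive multiple of $\int_0^Ts^{2\beta}\mathsf E_{\alpha,\beta+1}(-\theta s^\alpha)^2\dd s$, which is of order $T^{1+2(\beta-\alpha)}$.
\end{proof}

\subsection{Optimality}

In the following examples all spaces are equal to $\R$.

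\begin{example}[Rates]
Let $b=\sigma=1$, $G=0$ and $E_b(t)=\lambda(1+t)^{-1-\lambda}$. Then $\kappa_p=0$ and $\E u(t)=1-\omega(t)$, so $\W_1(\Law(u(t)),\pi)\ge\omega(t)$. With $E_\sigma=E_b$, this shows that the rates in Theorems \ref{thm:contr} and \ref{thm:ell} are exact.

Now take $E_\sigma(t)=(1+t)^{-1/2-\lambda}$. The variance of $\int_0^Tu$ is $\int_0^T(\int_0^sE_\sigma)^2\dd s$. It is of order $T$, $T(\log T)^2$ or $T^{2-2\lambda}$, according as $\lambda$ is larger than, equal to or smaller than $1/2$. So all three cases of Theorem \ref{thm:lln} are exact for $\gamma=1$.
\end{example}

\begin{example}[Range of the central limit theorem]
Let $b=\sigma=0$, $G=\omega$ and $f(x)=|x|^\gamma$, with $\gamma\lambda\le1/2$. Then $\pi(f)=0$ and $\int_0^Tf(u)\sim T^{1-\gamma\lambda}/(1-\gamma\lambda)$. The conclusion of Theorem \ref{thm:clt} fails, and the exponent $2\gamma\lambda$ in Theorem \ref{thm:lln} is attained.
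\end{example}

\begin{example}[Constants]
Fix $p\ge2$ and $a\in[0,1)$. Let $b(x)=ax$ and $\sigma(x)=cx$ with $c^2=2/(p-1)$. With $h(t)=\exp(-t)$, put $E_b(t)=n\exp(-nt)$ and $E_\sigma=G=h-aE_b*h$. The process $u(t)=\exp(cW_t-(1+c^2/2)t)$ solves
\[
u(t)=h(t)+\int_0^th(t-s)\,c\,u(s)\dd W_s .
\]
Subtracting the convolution of this identity with $aE_b$ shows that $u$ solves \eqref{eq:sve}. Now $u(t)\to0$ almost surely, while $\E u(t)^p=1$, so there is no convergence in $\W_p$. As $n\to\infty$, the two terms of $\kappa_p$ tend to $a$ and $1-a$. Thus the bound $1$ in \eqref{eq:kappa} cannot be raised, however it is shared between drift and noise.

The bound $1$ in E(b) is also optimal. For $E=h$, $b(x)=x$, $\sigma=1$ and $G=0$, the solution is $u=W$.
\end{example}

\appendix

\section{Convolution tails}

\begin{lemma}\label{lem:tail}
The class $\T$ is closed under sums and convolutions. If $h\in\T$, then
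\[
\int_0^\infty h(s)\,\omega((t-s)_+)\dd s\lesssim\omega(t).
\]
If moreover $\|h\|_{L^1}<1$, then $\sum_{i\ge1}h^{*i}\in\T$. The same statements hold for sequences.
\end{lemma}

\begin{proof}
If a sum of $i$ nonnegative numbers is at least $t$, then one of them is at least $t/i$. For $i=2$ this gives closure under convolutions. In general it gives
\[
\int_t^\infty h^{*i}\le i\,\|h\|_{L^1}^{i-1}\int_{t/i}^\infty h\lesssim i^{1+\lambda}\|h\|_{L^1}^{i-1}\,\omega(t),
\]
which is summable in $i$ when $\|h\|_{L^1}<1$. The remaining inequality follows by splitting the integral at $s=t/2$.
\end{proof}

\end{document}
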